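\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{construction}[definition]{Construction}
\def\coex{\mathrm{coex}}

\begin{document}
\title{\bf\Large A short proof of the Mubayi--Zhao conjecture for 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{codegree Tur\'an density} of a family $\mathcal F$ of $3$-graphs is the limit of the largest minimum codegree of an $n$-vertex $\mathcal F$-free $3$-graph, divided by $n$. Gao, Pikhurko, Rong and Sun recently proved the $3$-uniform case of a conjecture of Mubayi and Zhao: each $\alpha\in[0,1)$ is the density of an infinite family whose finite subfamilies all have larger density.

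We give a short, self-contained proof based on a new construction. It shows that one may simply forbid every $3$-graph $F$ of minimum codegree greater than $\alpha|V(F)|+C$, for a suitable constant $C=C(\alpha)$.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} $H$ consists of a vertex set $V(H)$ and a collection of $k$-subsets of $V(H)$, its \emph{edges}. We write $v(H)\coloneqq|V(H)|$. The \emph{neighbourhood} of a $(k-1)$-set is the set of vertices that complete it to an edge, and its \emph{codegree} is the size of this neighbourhood. The least codegree in $H$ is denoted by $\delta_{k-1}(H)$, and is taken to be $0$ if $v(H)<k-1$.

Let $\mathcal F$ be a family of $k$-graphs, each having an edge. A $k$-graph is \emph{$\mathcal F$-free} if none of its subgraphs is isomorphic to a member of $\mathcal F$. Write $\coex(n,\mathcal F)$ for the maximum of $\delta_{k-1}(H)$ over all $\mathcal F$-free $k$-graphs $H$ with $n$ vertices. The \emph{codegree Tur\'an density} of $\mathcal F$ is
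\[
\gamma(\mathcal F)\coloneqq\lim_{n\to\infty}\frac{\coex(n,\mathcal F)}{n}.
\]
This limit exists for all families, finite or not, by~\cite[Proposition~1.2]{MZ07}.

Which numbers arise in this way? For graphs, the Erd\H{o}s--Stone--Simonovits theorem~\cite{ES66,ES46} leaves only the values $1-1/r$. For every $k\ge3$, Mubayi and Zhao~\cite{MZ07} showed that the values are dense in $[0,1)$, and they made the following conjecture.

\begin{conjecture}[Mubayi--Zhao~\cite{MZ07}]\label{conj:MZ}
If $k\ge3$ and $0\le\alpha<1$, then some infinite family of $k$-graphs has codegree Tur\'an density $\alpha$, while each of its finite subfamilies has density greater than $\alpha$.
\end{conjecture}

Gao, Pikhurko, Rong and Sun~\cite{GPRSrat} realised all rational values by finite families. For $k\ge4$, Li and Liu~\cite{LiLiu} realised all real values, and Lin and Zhou~\cite{LinZhou} proved the full conjecture. The remaining case $k=3$ was settled by Gao, Pikhurko, Rong and Sun~\cite[Theorem~1.2]{GPRS}. As they report, Li and Liu~\cite{LiLiuV2} showed independently that all values in $[0,1)$ occur for $k=3$.

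We give a simpler proof of the case $k=3$, in the following explicit form.

\begin{theorem}\label{thm:main}
For every $\alpha\in[0,1)$ there is a constant $C\ge0$ such that the family
\[
\mathcal F_\alpha\coloneqq\{F:\ F\text{ is a $3$-graph with }\delta_2(F)>\alpha\,v(F)+C\}
\]
satisfies $|\coex(n,\mathcal F_\alpha)-\alpha n|\le C$ for all $n\ge2$, and
\[
\gamma(\mathcal F')>\alpha\qquad\text{for every finite }\mathcal F'\subseteq\mathcal F_\alpha.
\]
In particular, $\gamma(\mathcal F_\alpha)=\alpha$ and $\mathcal F_\alpha$ is infinite.
\end{theorem}

We compare our argument with that of~\cite{GPRS}, the only earlier proof of the full statement known to us; we have not examined the argument of~\cite{LiLiuV2}. The proof in~\cite{GPRS} has three stages. Small densities come from a construction with at least eight parts, three of them carrying real labels, and the upper bound rests on a lemma comparing the three distributions of labels. A cyclic substitution then gives all densities. Finally, finite subfamilies are handled by decreasing sequences of classes of $3$-graphs, with a separate construction for density zero.

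Our new ingredient is a different construction for the first stage. Its upper bound comes from looking at the first class that a subgraph misses and double counting. Its error term is the same for all small densities, including zero, and this reduces the third stage to a few lines.

Several ideas are borrowed. The plan of starting with small densities and the substitution in Section~\ref{sec:extend} are taken from~\cite[Section~3]{GPRS}, which builds on~\cite{MZ07,GPRSrat}. Averaging over cyclic arcs, and making each part force the next one to be large, go back to~\cite{MZ07} and are also used in~\cite{GPRS}. Forbidding everything above a threshold is familiar from the study of jumps~\cite{FR84,MZ07}, and Lin and Zhou~\cite{LinZhou} use a moving threshold for Lagrangians to treat finite subfamilies. Everything we need is proved below.

Section~\ref{sec:small} contains the new construction, Section~\ref{sec:extend} passes to all densities, and Section~\ref{sec:finite} deduces Theorem~\ref{thm:main}.

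\medskip
The following notion is used throughout. Given $\rho\in[0,1)$ and $C\ge0$, call $\rho$ \emph{$C$-good} if for every $n\ge2$ there is an $n$-vertex $3$-graph $G$ such that
\begin{align}
\delta_2(G)&\ge\rho n-C,\label{eq:lower}\\
\delta_2(H)&\le\rho\,v(H)+C\qquad\text{for every subgraph $H$ of $G$.}\label{eq:upper}
\end{align}
We call such a $G$ a \emph{witness}. All \emph{intervals} in Lemma~\ref{lem:cover} and Construction~\ref{cons:host} have the form $[x,y)$.

\section{An interval of small densities}\label{sec:small}

The goal of this section is the following result.

\begin{theorem}\label{thm:small}
Every $\rho\in[0,1/106]$ is $3$-good.
\end{theorem}

Edgeless $3$-graphs are witnesses for $\rho=0$, so we fix $\rho\in(0,1/106]$.

\subsection{A covering lemma and the construction}

Equally spaced arcs on one circle approximate a given ratio with error $O(1/k)$ using $O(k)$ arcs. We need a summable error, and two circles provide it.

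\begin{lemma}\label{lem:cover}
Let $U$ be an interval of length $t\in[3,4]$ and let $k\ge2$ be an integer. There is a list of at most $4k$ subsets of $U$ with the following properties.
\begin{enumerate}
\item Each listed set is a union of at most two disjoint intervals, of total length at least $1-1/k^2$.
\item If a finite set $X$ has at least $d\ge0$ points in each listed set, then $|X\cap U|\ge td$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M\coloneqq\lceil tk(k-1)\rceil$. Choose an integer $a$ with $k\le a<2k$ and $a\equiv-M\pmod k$. Then $b\coloneqq(M-a(k-1))/k$ is an integer, and $b\ge k-1$ because $M\ge3k(k-1)$. Set
\[
t'\coloneqq\frac{M}{k(k-1)}=\frac ak+\frac b{k-1}
\qquad\text{and}\qquad
\lambda\coloneqq\frac t{t'}.
\]
We have $t\le t'\le4$ and
\[
1-\lambda=\frac{t'-t}{t'}\le\frac1{3k(k-1)}\le\frac1{k^2}.
\]

Split $U$ into an interval $U'$ made of $a$ cells of length $\lambda/k$ and an interval $U''$ made of $b$ cells of length $\lambda/(k-1)$. Regard each of $U'$ and $U''$ as a circle. List the $a$ arcs of $k$ consecutive cells in $U'$ and the $b$ arcs of $k-1$ consecutive cells in $U''$, one arc starting at each cell. The list has $a+b\le kt'\le4k$ entries, each of length $\lambda$, so the first property holds.

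Each point of $U'$ lies in exactly $k$ entries, and each point of $U''$ in exactly $k-1$. For $X$ as in the second property, double counting gives $|X\cap U'|\ge ad/k$ and $|X\cap U''|\ge bd/(k-1)$. Hence $|X\cap U|\ge t'd\ge td$.
\end{proof}

We now define an infinite $3$-graph, whose finite subgraphs will provide the witnesses.

\begin{construction}[$W_\rho$]\label{cons:host}\normalfont
Write $L\coloneqq1/\rho=m+2+t$, where $m\ge101$ is an integer and $t\in[3,4)$.

\emph{Vertices.} The vertex set is $[0,L)$. Partition it into intervals
\[
T_1,\dots,T_m,\ D_0,\ D_1\quad\text{of length $1$,}\qquad\text{and}\qquad U\quad\text{of length $t$.}
\]
The index of $D$ is read modulo $2$. Partition $D_0$ further into intervals $T_j$ with even $j>m$, and $D_1$ into intervals $T_j$ with odd $j>m$, so that $T_{j+1}$ has length at least $100/j^2$ for every $j\ge m$. This is possible since $\sum_{j\ge101}100/j^2<1$. We call the sets $T_1,T_2,\dots$ \emph{classes}. There are three \emph{colours}: the union of the odd classes, the union of the even classes, and $U$.

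\emph{Subsets of $U$.} For each $j\ge m$, take the list from Lemma~\ref{lem:cover} with $k=\lceil j/10\rceil$. It has at most $4k\le(j-2)/2$ entries, and there are at least $(j-2)/2$ indices $i<j$ with $i\equiv j\pmod2$. Thus we can choose a listed set $S_{i,j}$ for every $i\le j$ with $i\equiv j\pmod 2$, in such a way that every listed set is used for some $i<j$. Each $S_{i,j}$ has length at least $1-100/j^2$.

\emph{Edges.} Assign a set $N(u,v)$ to each pair of distinct vertices $u,v$ of the same colour, by the following rules.
\[
\begin{array}{c|l|l}
\text{Rule}&\text{pair}&N(u,v)\\\hline
1&u,v\in U&T_1\\
2&u,v\in T_j,\quad j<m&T_{j+1}\\
3&u\in T_i,\ v\in T_j,\quad i<j<m&D_{j+1}\\
4&u\in T_i,\ v\in T_j,\quad i\le j,\quad j\ge m&T_{j+1}\cup S_{i,j}
\end{array}
\]
The edges of $W_\rho$ are all triples with three different colours, and all triples $uvw$ such that $u,v$ have the same colour and $w\in N(u,v)$.
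\end{construction}

The set $N(u,v)$ always avoids the colour of $u$ and $v$. Hence no edge contains two monochromatic pairs, and $N(u,v)$ is exactly the neighbourhood of $\{u,v\}$ in $W_\rho$.

The idea is as follows. In a subgraph of minimum codegree $d$, Rules 1--3 force $d$ vertices into each of the $m+2$ unit intervals. Rule 4 is there to force $td$ vertices into $U$. The sets $S_{i,j}$ are slightly too short to serve as neighbourhoods, and the class $T_{j+1}$ makes up the difference. But a finite subgraph misses some class, and for the first missed class this compensation is unavailable.

\subsection{The lower bound}

For $n\ge2$, let $G_n$ be the subgraph of $W_\rho$ induced by the $n$ points $0,L/n,\dots,(n-1)L/n$.

\begin{proposition}\label{prop:lower}
We have $\delta_2(G_n)\ge\rho n-3$.
\end{proposition}

\begin{proof}
A subinterval of $[0,L)$ of length $\ell$ contains at least $\ell\rho n-1$ vertices of $G_n$. Each set $N(u,v)$ is a union of at most three disjoint intervals of total length at least $1$; in Rule 4 this follows from the lengths of $T_{j+1}$ and $S_{i,j}$. The neighbourhood of a pair with two different colours contains the whole third colour, and so contains an interval of length $1$. In both cases the codegree in $G_n$ is at least $\rho n-3$.
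\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Every finite subgraph $H$ of $W_\rho$ satisfies $\delta_2(H)\le\max\{2,\rho\,v(H)\}$.
\end{proposition}

\begin{proof}
Put $X\coloneqq V(H)$ and $d\coloneqq\delta_2(H)$, and assume that $d\ge3$. We must show that $|X|\ge Ld$. We use only that $|X|\ge d+2\ge5$ and that
\begin{equation}\label{eq:test}
|X\cap N(u,v)|\ge d\qquad\text{for all distinct $u,v\in X$ of the same colour.}
\end{equation}

First we show that $|X\cap U|\ge2$. Otherwise $X\setminus U$ has at least four vertices, so it contains a monochromatic pair. Choose such a pair $u\in T_i$, $v\in T_j$, with $i\le j$ and with $j$ as large as possible. By Rules 2--4, the set $N(u,v)\setminus U$ has a single colour and lies in classes of index greater than $j$. By the choice of $j$, it contains at most one vertex of $X$. Hence $|X\cap N(u,v)|\le2$, contradicting~\eqref{eq:test}.

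Now apply~\eqref{eq:test} to a pair in $X\cap U$. By Rule 1, the class $T_1$ contains at least $d$ vertices of $X$. By Rule 2, so do $T_2,\dots,T_m$ in turn. By Rule 3, applied to a pair from $T_1\times T_3$ and a pair from $T_2\times T_4$, so do $D_0$ and $D_1$. Thus
\begin{equation}\label{eq:units}
|X\setminus U|\ge(m+2)d.
\end{equation}

Finally, let $T_{j+1}$ be the first class disjoint from $X$. It exists because $X$ is finite, and $j\ge m$ by the previous paragraph. For each $i<j$ with $i\equiv j\pmod2$, choose $u\in X\cap T_i$ and $v\in X\cap T_j$. Since $X\cap T_{j+1}=\varnothing$, Rule 4 and~\eqref{eq:test} give $|X\cap S_{i,j}|\ge d$. These sets $S_{i,j}$ exhaust a list from Lemma~\ref{lem:cover}, so $|X\cap U|\ge td$. Adding~\eqref{eq:units}, we obtain $|X|\ge(m+2+t)d=Ld$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Propositions~\ref{prop:lower} and~\ref{prop:upper}, each $G_n$ satisfies~\eqref{eq:lower} and~\eqref{eq:upper} with $C=3$.
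\end{proof}

\section{From small densities to all densities}\label{sec:extend}

The next statement is the cyclic substitution of~\cite[Proposition~3.2]{GPRS}, with the error term made explicit.

\begin{proposition}\label{prop:sub}
Let $\beta\in[0,1)$ be $C$-good, let $a\ge2$ be an integer, and put $\rho\coloneqq(1+\beta)/a$. If $\beta\le\rho$, then $\rho$ is $(C+a+2)$-good.
\end{proposition}

\begin{proof}
Split $n$ vertices as evenly as possible into parts $V_0,\dots,V_{a-1}$, indexed modulo $a$. Place a witness for $\beta$ on each part that has at least two vertices. Add all triples with two vertices in some $V_i$ and one in $V_{i+1}$, and all triples meeting three parts. Call the resulting $3$-graph $G$.

A pair inside $V_i$ has codegree at least $\beta|V_i|-C+|V_{i+1}|\ge\rho n-C-2$. The neighbourhood of a pair meeting two parts contains two whole parts, apart from the pair itself. Indeed, these are both parts if $a=2$, the third part and one of the pair's own parts if $a=3$, and any two other parts if $a\ge4$. Such a pair therefore has codegree at least $2n/a-4\ge\rho n-4$. This proves~\eqref{eq:lower} with the constant $C+a+2$.

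Let $H$ be a subgraph of $G$, and put $h_i\coloneqq|V(H)\cap V_i|$. If $h_i\ge2$, then a pair of least codegree in the subgraph of $H$ induced by $V(H)\cap V_i$ shows that
\begin{equation}\label{eq:part}
\delta_2(H)\le\beta h_i+C+h_{i+1}.
\end{equation}
If $h_i\ge2$ for all $i$, averaging~\eqref{eq:part} gives $\delta_2(H)\le\rho\,v(H)+C$. If $h_i\le1$ for all $i$, then $\delta_2(H)\le v(H)\le a$. In the remaining case some $i$ has $h_i\ge2$ and $h_{i+1}\le1$, and~\eqref{eq:part} gives $\delta_2(H)\le\beta\,v(H)+C+1\le\rho\,v(H)+C+1$. This proves~\eqref{eq:upper} with the constant $C+a+2$.
\end{proof}

\begin{proposition}\label{prop:all}
For every $\alpha\in[0,1)$ there are $C\ge0$ and $\varepsilon>0$ such that every $\rho\in[\alpha,\alpha+\varepsilon]$ is $C$-good.
\end{proposition}

\begin{proof}
Suppose not, and let $s<1$ be the infimum of the values of $\alpha$ for which the statement fails. Theorem~\ref{thm:small} gives $s>0$. Put $a\coloneqq\lceil1/s\rceil\ge2$ and $\beta_0\coloneqq as-1$, as in one step of the Engel expansion of $s$. Since $(a-1)s<1\le as$, we have $0\le\beta_0<s$.

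Hence there are $C$ and $\varepsilon>0$ such that every $\beta\in[\beta_0,\beta_0+\varepsilon]$ is $C$-good, and we may assume that $\beta_0+\varepsilon\le s$. Each such $\beta$ satisfies $\beta\le s\le(1+\beta)/a$. By Proposition~\ref{prop:sub}, every number in $[s,s+\varepsilon/a]$ is $(C+a+2)$-good. So the statement holds for all $\alpha<s+\varepsilon/a$, contradicting the definition of $s$.
\end{proof}

\section{The forbidden family and its finite subfamilies}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\alpha\in[0,1)$, take $C$ and $\varepsilon$ from Proposition~\ref{prop:all}, and define $\mathcal F_\alpha$ using this $C$. Every member of $\mathcal F_\alpha$ has positive minimum codegree, and hence has an edge.

An $\mathcal F_\alpha$-free $3$-graph is not itself in $\mathcal F_\alpha$, so $\coex(n,\mathcal F_\alpha)\le\alpha n+C$. The witnesses for $\alpha$ are $\mathcal F_\alpha$-free by~\eqref{eq:upper}, so $\coex(n,\mathcal F_\alpha)\ge\alpha n-C$ by~\eqref{eq:lower}. Thus $\gamma(\mathcal F_\alpha)=\alpha$.

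Let $\mathcal F'\subseteq\mathcal F_\alpha$ be finite. The finitely many strict inequalities $\delta_2(F)>\alpha\,v(F)+C$ with $F\in\mathcal F'$ remain true when $\alpha$ is replaced by some $\rho\in(\alpha,\alpha+\varepsilon]$. This $\rho$ is $C$-good, and its witnesses are $\mathcal F'$-free by~\eqref{eq:upper}. Therefore $\gamma(\mathcal F')\ge\rho>\alpha$ by~\eqref{eq:lower}. In particular $\mathcal F'\ne\mathcal F_\alpha$, so $\mathcal F_\alpha$ is infinite.
\end{proof}

\section*{AI Disclosure}
The construction, the proofs and the text of this paper were produced by an AI model.

\end{document}
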